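\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\Aq}{\mathbf{A}_q}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\Blow}{\mathbf{B}^{\mathrm{low}}}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}
\newcommand{\Bw}{\mathbf{B}^{w}}
\newcommand{\tBw}{\widetilde{\mathbf{B}}^{w}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Quantum twist automorphisms via $\mathfrak{sl}_2$-strings]{Twist automorphisms on quantum unipotent cells via $\mathfrak{sl}_2$-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

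\begin{abstract}
We give a short proof of the theorem of Kimura and Oya that a quantum unipotent cell of any symmetrizable Kac-Moody type has a twist automorphism which permutes its dual canonical basis. One identity between subspaces of an integrable module, proved with $\mathfrak{sl}_2$-theory alone, produces the twist and its inverse together. The proof uses no geometry, specialization, braid group action or categorification.

The De Concini-Procesi isomorphism, on which the original proof depends, is obtained as a consequence. So is the $6$-periodicity in finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Unipotent cells and their twist automorphisms}

Let $G$ be a complex semisimple group, or a symmetrizable Kac-Moody group, with opposite Borel subgroups $B_\pm$ and unipotent radicals $N_\pm$. Each element $w$ of the Weyl group determines a unipotent cell $N_-^w=N_-\cap B_+\dot wB_+$. The twist automorphism of $N_-^w$ is due to Berenstein-Fomin-Zelevinsky \cite{BFZ} and Berenstein-Zelevinsky \cite{BZ}. Gei\ss-Leclerc-Schr\"oer \cite{GLS} studied it for Kac-Moody groups.

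\subsection{Quantum twist automorphisms}

Kimura-Oya \cite[Theorem 6.1]{KO} lifted the twist to an automorphism $\eta_{w,q}$ of the quantum unipotent cell $\Aq[N_-^w]$, and showed that it permutes the dual canonical basis. They obtain $\eta_{w,q}$ as a composite $\iota_w\circ\gamma_{w,q}$ of two isomorphisms, passing through a localization of the quantum unipotent subgroup $\Aq[N_-(w)]$. The map $\gamma_{w,q}$ comes from two descriptions of a quotient of a quantized coordinate algebra, in the manner of Joseph \cite{Jos} and Yakimov \cite{Yak}, and from a crystal version of the Kumar-Peterson identity. The map $\iota_w$ generalizes an isomorphism of De Concini-Procesi \cite{DP}. Its surjectivity is proved by specializing to $q=1$, identifying the resulting rings by means of Kashiwara's flag scheme, and using the bijectivity of the classical twist. The argument also depends on three results of Kimura \cite[Theorems 4.25, 5.13 and 6.24--6.25]{Kim}: $\Aq[N_-(w)]$ is spanned by dual canonical basis elements, $\iota_w$ is injective, and the minors $D_{w\lambda,\lambda}$ multiply basis elements to basis elements.

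Later, Kashiwara-Kim-Oh-Park \cite{KKOP1,KKOP2} constructed categorical counterparts of $\iota_w$ and $\eta_{w,q}$ by localizing module categories of quiver Hecke algebras. In symmetric type, the simple objects there correspond to the dual canonical basis. See \cite{BR,KQW} for cluster-theoretic approaches. The recent papers \cite{JP,JO} on quantum twists build on \cite[Theorem 6.1]{KO}, and we know of no earlier proof of that theorem shorter than the original one.

\subsection{Quantum twist automorphisms and $\mathfrak{sl}_2$-strings}

We construct $\eta_{w,q}$ in one step. Fix a reduced word $\bm i=(i_1,\dots,i_\ell)$ of $w$. Let $m$ be a vector in an integrable module which lies at the top of an $i_\ell$-string, whose bottom lies at the top of an $i_{\ell-1}$-string, and so on, ending at a vector $m^w$. A few lines (Lemma \ref{l:key}) show that
\begin{equation}\label{eq:intro}
\operatorname{span}\{f_{i_1}^{n_1}\cdots f_{i_\ell}^{n_\ell}.m\}=\operatorname{span}\{e_{i_\ell}^{n_\ell}\cdots e_{i_1}^{n_1}.m^w\}.
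\end{equation}
A linear functional on this space can therefore be read as an element of $\Aq[N_-^w]$ in two ways. Up to a minor, the twist takes the first reading to the second. The essential point is to allow \emph{all} integrable modules. Highest weight modules show that every element of the unlocalized algebra occurs as a first reading, and lowest weight modules show that every element occurs as a second reading. Direct sums and tensor products show that the correspondence is additive and multiplicative. In this way we prove the following results of \cite{KO} in their original generality.

\begin{enumerate}
\item The automorphism $\eta_{w,q}$ exists and permutes the dual canonical basis (Theorem \ref{t:main}). This is the main theorem, \cite[Theorem 6.1]{KO}. The proof also gives a formula for the inverse, and it establishes the Ore property and the existence of the localized basis, which the statement presupposes.
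\item The maps $\iota_w$ and $\gamma_{w,q}$ are isomorphisms preserving the dual canonical bases, and $\eta_{w,q}=\iota_w\circ\gamma_{w,q}$ (Theorem \ref{t:DP}).
\item The $6$-periodicity holds for the longest element in finite type (Theorem \ref{t:period}).
\end{enumerate}

No result of \cite{KO} is used, and the three results of \cite{Kim} mentioned above come out as by-products. The construction of the automorphism does not involve canonical bases. To show that the basis is permuted we quote four classical properties of the canonical basis (Proposition \ref{p:can}), all of which are inputs to \cite{KO} as well.

Several ideas are borrowed. The formula for $\eta_{w,q}$, the comparison of two kinds of matrix coefficients of highest weight modules, and the use of Proposition \ref{p:can} (2) are from \cite{KO}. The identity \eqref{eq:intro} is a variant of the usual description of Demazure modules \cite[Section 3.2]{K93}, and the condition on $m$ is a weak form of extremality \cite{K94}. Classically, the inverse twist is expressed through $w^{-1}$ in \cite{BZ}. The symmetry between $w$ and $w^{-1}$, and weights which are dominant only along $w$, are used in \cite{KKOP2} to prove rigidity. Minors of lowest weight modules appear in \cite{KO2}. The contribution of this paper is the observation that \eqref{eq:intro}, applied to arbitrary integrable modules, suffices for the whole construction.

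\subsection{Outline of the paper}

Section \ref{s:prelim} fixes conventions and lists the facts that we quote. Section \ref{s:rel} proves \eqref{eq:intro} and studies the resulting correspondence. The main theorem is proved in Section \ref{s:twist}. Sections \ref{s:DP} and \ref{s:fin} derive (2) and (3) from it. We do not revisit the comparison with the classical twist at $q=1$ or the application to preprojective algebras \cite[Corollary 6.2, Section 7]{KO}.

\subsection{Basic notation}

The ground field is $\Bbbk:=\mathbb{Q}(q)$. A formula containing $\wt x$ is meant for homogeneous $x$, and maps defined by such formulae are extended additively. A statement holds \emph{for $\lambda\gg0$} if there is $N\geq0$ such that it holds whenever $\langle h_i,\lambda\rangle\geq N$ for all $i$.

\section{Preliminaries: Quantized enveloping algebras and canonical bases}\label{s:prelim}

The material in this section is standard \cite{Lus}. The conventions agree with \cite{KO}.

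\subsection{Quantized enveloping algebras}

Fix a symmetrizable root datum with finite index set $I$, weight lattice $P$, linearly independent simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\varpi_i$. Let $Q$ be the root lattice, $P_+$ the set of dominant weights and $W$ the Weyl group. The $W$-invariant form on $P$ satisfies $(\alpha_i,\alpha_i)\in2\mathbb{Z}_{>0}$ and $\langle h_i,\mu\rangle=2(\alpha_i,\mu)/(\alpha_i,\alpha_i)$.

Let $\Uq$ be the quantized enveloping algebra, with generators $e_i,f_i$ $(i\in I)$ and $q^h$ $(h\in P^*)$. Let $\Uq^-$ be generated by the $f_i$, and $\Uq^{\geq0}$ by the $e_i$ and $q^h$. Put $q_i:=q^{(\alpha_i,\alpha_i)/2}$ and $t_i:=q^{(\alpha_i,\alpha_i)h_i/2}$. For $\beta=\sum n_i\alpha_i\in Q$, the element $t_\beta:=\prod t_i^{n_i}$ acts by $q^{(\beta,\mu)}$ in weight $\mu$. We have
\[
[e_i,f_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\qquad
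\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i.
\]
Divided powers are written $e_i^{(n)},f_i^{(n)}$. The algebra involution $\vee$ exchanges $e_i$ and $f_i$, the anti-involution $\ast$ fixes them, and both send $q^h$ to $q^{-h}$. Put $\varphi:=\vee\circ\ast$.

An \emph{integrable module} is a weight module $M=\bigoplus_{\mu\in P}M_\mu$ on which all $e_i$ and $f_i$ are locally nilpotent. We impose no bound on its weights. Put $M^\star:=\bigoplus_\mu M_\mu^*$. Let $M^\vee$ be the space $M$ with $x\in\Uq$ acting as $x^\vee$; it is again integrable.

For $\lambda\in P_+$, let $V(\lambda)$ be the simple module with highest weight vector $u_\lambda$. It has a non-degenerate symmetric form with $(u_\lambda,u_\lambda)=1$ and $(x.u,u')=(u,\varphi(x).u')$. For $v\in W$, the space $V(\lambda)_{v\lambda}$ is spanned by the extremal vector $u_{v\lambda}$, and $(u_{v\lambda},u_{v\lambda})=1$. If $\ell(s_iv)>\ell(v)$ and $n=\langle h_i,v\lambda\rangle$, then
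\begin{equation}\label{eq:ext}
e_i.u_{v\lambda}=0,\qquad f_i^{(n)}.u_{v\lambda}=u_{s_iv\lambda},\qquad f_i.u_{s_iv\lambda}=0,\qquad e_i^{(n)}.u_{s_iv\lambda}=u_{v\lambda}.
\end{equation}

\subsection{Lusztig pairings and matrix coefficients}

Define $r\colon\Uq^-\to\Uq^-\otimes\Uq^-$, written $r(x)=\sum x_1\otimes x_2$, by $r(1)=1\otimes1$ and
\begin{equation}\label{eq:r}
r(f_ix)=\sum\bigl(f_ix_1\otimes x_2+q^{(\alpha_i,\wt x_1)}x_1\otimes f_ix_2\bigr).
\end{equation}
The Lusztig pairing is the symmetric form on $\Uq^-$ with $(1,1)_L=1$, $(f_i,f_j)_L=\delta_{ij}/(1-q_i^2)$ and $(ab,x)_L=\sum(a,x_1)_L(b,x_2)_L$. It is non-degenerate and $\ast$-invariant, and distinct weight spaces are orthogonal \cite[Chapter 1]{Lus}.

\begin{defn}
Let $M$ be integrable, $\xi\in M^\star$ and $m\in M$. Define $D^\pm(\xi,m)\in\Uq^-$ by
\[
(D^-(\xi,m),x)_L=\xi(x.m),\qquad(D^+(\xi,m),x)_L=\xi(\varphi(x).m)\qquad(x\in\Uq^-).
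\]
For $u,u'\in V(\lambda)$, define $D_{u,u'}\in\Uq^-$ by $(D_{u,u'},x)_L=(u,x.u')$, and put $D_{v\lambda,\lambda}:=D_{u_{v\lambda},u_\lambda}$.
\end{defn}

If $\xi\in M_\mu^*$ and $m\in M_\nu$, then $D^\pm(\xi,m)$ has weight $\pm(\nu-\mu)$. The $\ast$-invariance gives
\begin{equation}\label{eq:star}
(\ast D_{u,u'},x)_L=(u,\varphi(x)^\vee.u')=(u',x^\vee.u).
\end{equation}
The map $\Uq^-\to V(\lambda)$, $x\mapsto x.u_\lambda$, has kernel $\sum_i\Uq^-f_i^{\langle h_i,\lambda\rangle+1}$, so it is injective on any given weight space for $\lambda\gg0$. By transposition,
\begin{equation}\label{eq:all}
\text{a given element of $\Uq^-$ has the form $D_{u,u_\lambda}$, $u\in V(\lambda)$, for $\lambda\gg0$.}
\end{equation}

\begin{lem}\label{l:tensor}
For homogeneous $\xi\in M^\star$, $m\in M$, $\xi'\in M'^\star$ and $m'\in M'$, we have
\begin{align*}
D^-(\xi\otimes\xi',m\otimes m')&=q^{-(\wt m,\,\wt D^-(\xi',m'))}D^-(\xi,m)D^-(\xi',m'),\\
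D^+(\xi\otimes\xi',m\otimes m')&=q^{(\wt m',\,\wt D^+(\xi,m))}D^+(\xi,m)D^+(\xi',m').
\end{align*}
\end{lem}

\begin{proof}
Induction using \eqref{eq:r} gives $\Delta(x)=\sum x_1t_{-\wt x_2}\otimes x_2$ and $\Delta(\varphi(x))=\sum\varphi(x_1)\otimes\varphi(x_2)t_{\wt x_1}$ for $x\in\Uq^-$. Apply these to $m\otimes m'$ and evaluate $\xi\otimes\xi'$.
\end{proof}

\subsection{Quantum closed unipotent cells and dual canonical bases}

From now on we fix $w\in W$ and a reduced word $\bm i=(i_1,\dots,i_\ell)$ of $w$. Let $\mathbf{U}_w^-$ be the span of the monomials $f_{i_1}^{n_1}\cdots f_{i_\ell}^{n_\ell}$. By \eqref{eq:r} we have $r(\mathbf{U}_w^-)\subset\mathbf{U}_w^-\otimes\mathbf{U}_w^-$, so $(\mathbf{U}_w^-)^\perp$ is a graded ideal of $\Uq^-$.

\begin{defn}
The \emph{quantum closed unipotent cell} is the algebra
\[
\A=\Aq[N_-\cap X_w]:=\Uq^-/(\mathbf{U}_w^-)^\perp.
\]
The image of $x\in\Uq^-$ in $\A$ is denoted by $[x]$.
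\end{defn}

Let $\Blow$ and $\Blow(\lambda)$ be the canonical bases of $\Uq^-$ and $V(\lambda)$, and let $\Bup$ and $\Bup(\lambda)$ be their duals with respect to the forms above. Call a linear map $\Uq^-\to V(\lambda)$ \emph{based} if it sends $\Blow$ into $\Blow(\lambda)\cup\{0\}$ and no two elements of $\Blow$ have the same non-zero image.

\begin{prop}[Kashiwara, Lusztig]\label{p:can}
Let $\lambda\in P_+$ and $v\in W$.
\begin{enumerate}
\item The map $x\mapsto x.u_\lambda$ is based \textup{\cite{K91}, \cite[Theorem 14.4.11]{Lus}}.
\item The map $x\mapsto x^\vee.u_{v\lambda}$ is based \textup{\cite[Proposition 8.2.2]{K94}, \cite[Proposition 25.2.6]{Lus}}; see also \textup{\cite[Section 2]{K05}}.
\item We have $\ast\Blow=\Blow$ \textup{\cite[Theorem 2.1.1]{K93}}.
\item The space $\mathbf{U}_w^-$ depends only on $w$ and is spanned by a subset of $\Blow$ \textup{\cite[Proposition 3.2.5]{K93}}.
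\end{enumerate}
\end{prop}

We use these four statements in their transposed forms. For (B2), combine (2), (3) and \eqref{eq:star}.
\begin{enumerate}
\item[(B1)] A given element of $\Bup$ has the form $D_{u,u_\lambda}$, $u\in\Bup(\lambda)$, for $\lambda\gg0$.
\item[(B2)] $D_{u_{v\lambda},u}\in\Bup\cup\{0\}$ for all $u\in\Bup(\lambda)$.
\item[(B3)] $\ast\Bup=\Bup$.
\item[(B4)] $(\mathbf{U}_w^-)^\perp$ is spanned by a subset of $\Bup$. Hence $\Bw:=[\Bup]\setminus\{0\}$ is a basis of $\A$.
\end{enumerate}

\section{Twist relations on quantum closed unipotent cells}\label{s:rel}

\subsection{Chains of $\mathfrak{sl}_2$-strings}

\begin{defn}
A non-zero weight vector $m$ of an integrable module is \emph{$\bm i$-highest} if there are vectors $m=m_\ell,m_{\ell-1},\dots,m_0$ such that, for $1\leq k\leq\ell$,
\[
e_{i_k}.m_k=0,\qquad m_{k-1}=f_{i_k}^{(\langle h_{i_k},\wt m_k\rangle)}.m_k.
\]
We then put $m^w:=m_0$. Its weight is $w(\wt m)$.
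\end{defn}

Thus $m_k$ and $m_{k-1}$ are the top and the bottom of one simple module over the quantum $\mathfrak{sl}_2$ attached to $i_k$. For a subspace $X$ spanned by weight vectors, put
\[
E_iX:=\sum_{n\geq0}e_i^n.X,\qquad F_iX:=\sum_{n\geq0}f_i^n.X.
\]

\begin{lem}\label{l:key}
We have $E_iF_jX=F_jE_iX$ for all $i,j\in I$. If $m$ is $\bm i$-highest, then
\[
\mathbf{U}_w^-.m=\varphi(\mathbf{U}_w^-).m^w.
\]
\end{lem}

\begin{proof}
For a weight vector $y$ and $n\geq1$, we have $e_if_j^n.y\in f_j^ne_i.y+\Bbbk f_j^{n-1}.y$. Hence $F_jE_iX$ is the smallest subspace which contains $X$ and is stable under $e_i$ and $f_j$. By symmetry, so is $E_iF_jX$.

Now put $X_k:=F_{i_1}\cdots F_{i_k}E_{i_\ell}\cdots E_{i_{k+1}}(\Bbbk m_k)$ for $0\leq k\leq\ell$. For $k\geq1$, move $F_{i_k}$ to the right and use $F_{i_k}(\Bbbk m_k)=E_{i_k}(\Bbbk m_{k-1})$. This gives $X_k=X_{k-1}$. Thus $X_\ell=X_0$, which is the assertion.
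\end{proof}

\subsection{Twist relations}

\begin{defn}
For $a,b\in\A$ and $\nu\in P$, write $a\sim_\nu b$ if
\[
a=[D^-(\xi,m)],\qquad b=[D^+(\xi,m^w)]
\]
for some integrable module $M$, some $\bm i$-highest vector $m\in M_\nu$ and some $\xi\in M^\star$. Call the relation \emph{homogeneous} if $\xi$ can be taken in a single $M_\mu^*$. In that case $a$ and $b$ are homogeneous, and
\begin{equation}\label{eq:wt}
\wt a+\wt b=w\nu-\nu.
\end{equation}
\end{defn}

By decomposing $\xi$, we see that every relation $a\sim_\nu b$ is a sum of homogeneous ones with the same $\nu$.

\begin{prop}\label{p:rel}
The following hold.
\begin{enumerate}
\item For fixed $\nu$, linear combinations of relations $a\sim_\nu b$ are again such relations. If $a\sim_\nu b$, then $a=0$ if and only if $b=0$. Hence, given $\nu$, each side of a relation determines the other.
\item If $a\sim_\nu b$ and $a'\sim_{\nu'}b'$ are homogeneous, then
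\[
q^{-(\nu,\wt a')}aa'\sim_{\nu+\nu'}q^{(w\nu',\wt b)}bb'.
\]
\item For $\lambda\in P_+$ and $u\in V(\lambda)$, we have
\begin{align}
[D_{u,u_\lambda}]&\sim_\lambda[D_{u_{w\lambda},u}],\label{eq:high}\\
[\ast D_{u_{w^{-1}\lambda},u}]&\sim_{-w^{-1}\lambda}[\ast D_{u,u_\lambda}].\label{eq:low}
\end{align}
In particular, every element of $\A$ is the left side of a relation, and every element of $\A$ is the right side of a relation.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For scalar multiples, rescale $\xi$. For sums, use $M\oplus M'$, the functional $\xi+\xi'$ and the $\bm i$-highest vector $m+m'$ of weight $\nu$. Next, $a=0$ means that $\xi$ kills $\mathbf{U}_w^-.m$, and $b=0$ means that $\xi$ kills $\varphi(\mathbf{U}_w^-).m^w$. These spaces coincide by Lemma \ref{l:key}.

(2) Let $m$ and $m'$ be $\bm i$-highest. Put $i=i_k$, $n=\langle h_i,\wt m_k\rangle$ and $n'=\langle h_i,\wt m'_k\rangle$. Then $e_i$ kills $m_k\otimes m'_k$. In the expansion
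\[
\Delta(f_i^{(n+n')})=\sum_{s+s'=n+n'}q_i^{-ss'}f_i^{(s)}t_i^{s'}\otimes f_i^{(s')},
\]
only the term $(s,s')=(n,n')$ is non-zero on $m_k\otimes m'_k$, and it gives $m_{k-1}\otimes m'_{k-1}$. So $m\otimes m'$ is $\bm i$-highest and $(m\otimes m')^w=m^w\otimes m'^w$. Now apply Lemma \ref{l:tensor}.

(3) Take $\xi=(u,\cdot\,)$. By \eqref{eq:ext}, the vector $m=u_\lambda$ is $\bm i$-highest in $V(\lambda)$, with $m^w=u_{w\lambda}$. This gives \eqref{eq:high}. Again by \eqref{eq:ext}, the vector $m=u_{w^{-1}\lambda}$ is $\bm i$-highest in $V(\lambda)^\vee$, where its weight is $-w^{-1}\lambda$. Here $m_k=u_{s_{i_k}\cdots s_{i_1}\lambda}$ and $m^w=u_\lambda$. Together with \eqref{eq:star}, this gives \eqref{eq:low}. The last assertion follows from \eqref{eq:all}.
\end{proof}

\section{Twist automorphisms on quantum unipotent cells}\label{s:twist}

\subsection{Quantum unipotent cells}

For $\lambda\in P_+$, put $D_\lambda:=[D_{w\lambda,\lambda}]$ and define a linear map $\tau_\lambda\colon\A\to\A$ by
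\begin{equation}\label{eq:tau}
\tau_\lambda(a):=q^{-(\lambda,\wt a)}D_\lambda a.
\end{equation}

\begin{lem}\label{l:tau}
Let $\lambda,\mu\in P_+$.
\begin{enumerate}
\item The map $\tau_\lambda$ is injective, $\tau_\lambda\tau_\mu=\tau_{\lambda+\mu}$, and $\tau_\lambda(a)=q^{(w\lambda,\wt a)}aD_\lambda$.
\item If $a\sim_\nu b$, then $a\sim_{\nu+\lambda}\tau_\lambda(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking $u=u_{w\lambda}$ and $u=u_\lambda$ in \eqref{eq:high} gives $D_\lambda\sim_\lambda1$ and $1\sim_\lambda D_\lambda$.

(1) Multiply a homogeneous relation $a\sim_\nu b$ by $D_\lambda\sim_\lambda1$, on the left and on the right, as in Proposition \ref{p:rel} (2). Since $(w\lambda,\wt b)=-(\nu,w\lambda-\lambda)-(w\lambda,\wt a)$ by \eqref{eq:wt}, we obtain
\[
\tau_\lambda(a)\sim_{\nu+\lambda}b,\qquad q^{(w\lambda,\wt a)}aD_\lambda\sim_{\nu+\lambda}b.
\]
By Proposition \ref{p:rel} (1), the two left sides are equal. Likewise $\tau_\lambda\tau_\mu(a)=\tau_{\lambda+\mu}(a)$, since both are related to $b$ by $\sim_{\nu+\lambda+\mu}$. If $\tau_\lambda(a)=0$, then $b=0$ and so $a=0$. By Proposition \ref{p:rel} (3), this applies to every homogeneous $a\in\A$.

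(2) We may assume that $a\sim_\nu b$ is homogeneous. Multiplying on the right by $1\sim_\lambda D_\lambda$ gives $a\sim_{\nu+\lambda}q^{(w\lambda,\wt b)}bD_\lambda=\tau_\lambda(b)$.
\end{proof}

By Lemma \ref{l:tau} (1), we have $\tau_\lambda(D_\mu)=D_{\lambda+\mu}$, and each $D_\lambda$ is a non-zero divisor which commutes with every homogeneous element up to a power of $q$. So $\mathcal{D}:=\{q^nD_\lambda\mid n\in\mathbb{Z},\ \lambda\in P_+\}$ is an Ore set.

\begin{defn}\label{d:cell}
The \emph{quantum unipotent cell} is the $Q$-graded algebra $\tA=\Aq[N_-^w]:=\A[\mathcal{D}^{-1}]$. Following \cite[Definition 4.6]{KO}, we put
\[
\tBw:=\{q^{(\lambda,\wt b+\lambda-w\lambda)}D_\lambda^{-1}b\mid\lambda\in P_+,\ b\in\Bw\}.
\]
\end{defn}

On $\tA$, the formula \eqref{eq:tau} defines bijections $\tau_\lambda$, and the identities of Lemma \ref{l:tau} (1) remain valid. Since $P=P_+-P_+$, these bijections extend to a linear action $\nu\mapsto\tau_\nu$ of the group $P$. For all $\nu\in P$ we have
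\begin{equation}\label{eq:taumult}
\wt\tau_\nu(x)=\wt x+w\nu-\nu,\qquad\tau_\nu(xy)=q^{-(\nu,\wt y)}\tau_\nu(x)y=q^{(w\nu,\wt x)}x\tau_\nu(y),
\end{equation}
because each of these identities holds for $\nu\in P_+$, and the $\nu$ for which it holds form a subgroup. Put $D_\nu:=\tau_\nu(1)$ for $\nu\in P$; this is the element $[D_{w,\nu}]$ of \cite{KO}. Note that
\begin{equation}\label{eq:tauinv}
\tau_{-\lambda}(x)=q^{(\lambda,\wt x+\lambda-w\lambda)}D_\lambda^{-1}x\quad(\lambda\in P_+),\qquad\text{so}\qquad\tBw=\bigcup_{\lambda\in P_+}\tau_{-\lambda}(\Bw).
\end{equation}

The \emph{dual bar involution} $\sigma$ of $\Uq^-$ is semilinear for $q\mapsto q^{-1}$, fixes $\Bup$ pointwise, and satisfies $\sigma(xy)=q^{(\wt x,\wt y)}\sigma(y)\sigma(x)$ \cite[Proposition 3.2]{Kim}. It descends to $\A$ by (B4), and it fixes $D_\lambda$ for $\lambda\in P_+$ by (B2). It extends to $\tA$ with the same product rule, because $x\mapsto q^{-(\wt x,\wt x)/2}\sigma(x)$ is a ring anti-automorphism of $\A$ preserving $\mathcal{D}$.

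\subsection{Twist automorphisms and dual canonical bases}

\begin{thm}[{cf.\ \cite[Theorem 6.1]{KO}}]\label{t:main}
Let $w\in W$.
\begin{enumerate}
\item There is a unique $\Bbbk$-algebra automorphism $\eta=\eta_{w,q}$ of $\Aq[N_-^w]$ such that
\begin{equation}\label{eq:eta}
\eta(a)=\tau_{-\nu}(b)\qquad\text{whenever }a\sim_\nu b.
\end{equation}
For $\lambda\in P_+$ and a weight vector $u\in V(\lambda)$, it satisfies
\begin{align*}
\eta([D_{u,u_\lambda}])&=q^{-(\lambda,\wt u-\lambda)}D_\lambda^{-1}[D_{u_{w\lambda},u}],&\eta(D_\lambda^{-1})&=q^{(\lambda,w\lambda-\lambda)}D_\lambda,\\
\eta^{-1}([\ast D_{u,u_\lambda}])&=\tau_{w^{-1}\lambda}([\ast D_{u_{w^{-1}\lambda},u}]).
\end{align*}
Moreover $\wt\eta(x)=-\wt x$, and $\eta\tau_\nu=\tau_{-\nu}\eta$ and $\eta(D_\nu)=D_{-\nu}$ for $\nu\in P$.
\item The set $\tBw$ is a basis of $\Aq[N_-^w]$, called the dual canonical basis. The automorphism $\eta$ permutes it and commutes with $\sigma$.
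\end{enumerate}
\end{thm}

\begin{proof}
(1) Every $a\in\A$ has a relation $a\sim_\nu b$. Suppose that also $a\sim_{\nu'}b'$, and choose $\lambda,\lambda'\in P_+$ with $\nu+\lambda=\nu'+\lambda'$. Lemma \ref{l:tau} (2) and Proposition \ref{p:rel} (1) give $\tau_\lambda(b)=\tau_{\lambda'}(b')$, that is, $\tau_{-\nu}(b)=\tau_{-\nu'}(b')$. So \eqref{eq:eta} defines a map $\eta\colon\A\to\tA$. Any two elements of $\A$ have relations with a common $\nu$, so $\eta$ is linear and injective by Proposition \ref{p:rel} (1). It reverses weights by \eqref{eq:wt}, and $\eta(1)=1$ because $1\sim_01$.

For homogeneous relations $a\sim_\nu b$ and $a'\sim_{\nu'}b'$, \eqref{eq:taumult} and Proposition \ref{p:rel} (2) give
\[
\tau_{\nu+\nu'}\bigl(\eta(a)\eta(a')\bigr)=q^{(\nu,\wt a')}\tau_{\nu'}\bigl(b\,\eta(a')\bigr)=q^{(\nu,\wt a')+(w\nu',\wt b)}bb'=\tau_{\nu+\nu'}\bigl(\eta(aa')\bigr).
\]
Thus $\eta$ is an algebra homomorphism. For $\lambda\in P_+$, the relation $D_\lambda\sim_\lambda1$ shows that
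\[
\eta(D_\lambda)=D_{-\lambda}=q^{(\lambda,\lambda-w\lambda)}D_\lambda^{-1}
\]
is invertible. Hence $\eta$ extends uniquely to an injective endomorphism of $\tA$. By \eqref{eq:taumult},
\[
\eta\tau_\lambda(x)=q^{-(\lambda,\wt x)}D_{-\lambda}\eta(x)=\tau_{-\lambda}\eta(x),
\]
so $\eta\tau_\nu=\tau_{-\nu}\eta$ for all $\nu\in P$.

Every $b\in\A$ has a relation $a\sim_\nu b$, and then $b=\eta(\tau_{-\nu}(a))$. The image of $\eta$ therefore contains $\A$ as well as all $D_\lambda^{-1}$, and $\eta$ is surjective. The remaining formulae follow by applying \eqref{eq:eta} to \eqref{eq:high} and \eqref{eq:low}, and using \eqref{eq:tauinv}.

(2) Let $a\in\Bw$. For $\lambda\gg0$ we have $a=[D_{u,u_\lambda}]$ with $u\in\Bup(\lambda)$, by (B1). The right side of \eqref{eq:high} is then non-zero, so it lies in $\Bw$ by (B2). Thus
\begin{equation}\label{eq:forward}
\text{if $a\in\Bw$, then $\tau_\lambda\eta(a)\in\Bw$ for $\lambda\gg0$.}
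\end{equation}
Let $b\in\Bw$. We have $b=[\ast D_{u,u_\lambda}]$ for some $\lambda$ and $u\in\Bup(\lambda)$, by (B1) and (B3). The left side of \eqref{eq:low} is then non-zero, so it lies in $\Bw$ by (B2) and (B3). Thus
\begin{equation}\label{eq:backward}
\text{if $b\in\Bw$, then $b=\tau_\nu\eta(a)$ for some $a\in\Bw$ and $\nu\in P$.}
\end{equation}
Put $\mathcal{B}:=\bigcup_{\nu\in P}\tau_\nu(\Bw)$. Since $\eta\tau_\nu=\tau_{-\nu}\eta$, these two statements give $\eta(\mathcal{B})=\mathcal{B}$.

Combining them also shows that each $x\in\mathcal{B}$ satisfies $\tau_\lambda(x)\in\Bw$ for $\lambda\gg0$. Hence $\mathcal{B}=\tBw$ by \eqref{eq:tauinv}. Moreover, any finite subset of $\mathcal{B}$ is sent into the basis $\Bw$ by a single linear bijection $\tau_\lambda$, so $\mathcal{B}$ is linearly independent. It spans $\tA=\bigcup_\lambda D_\lambda^{-1}\A$, so it is a basis.

Finally, for $\lambda\in P_+$, Lemma \ref{l:tau} (1) gives
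\[
\sigma\tau_\lambda(x)=q^{(\lambda,\wt x)+(w\lambda-\lambda,\wt x)}\sigma(x)D_\lambda=\tau_\lambda\sigma(x).
\]
So $\sigma$ fixes $\tBw$ pointwise, and therefore commutes with $\eta$.
\end{proof}

\begin{rem}
Since $\Bw\subset\tBw$ spans $\A$, we have $\tBw\cap\A=\Bw$. Hence $\tau_\lambda(\Bw)\subset\Bw$ for \emph{every} $\lambda\in P_+$. This recovers the multiplicative property of \cite[Section 6]{Kim}.
\end{rem}

\section{Quantum unipotent subgroups and the De Concini-Procesi isomorphisms}\label{s:DP}

We now deduce the factorization $\eta_{w,q}=\iota_w\circ\gamma_{w,q}$ from Theorem \ref{t:main}. The braid group enters only at this point, because it is used to define $\Aq[N_-(w)]$.

\subsection{Quantum unipotent subgroups}

Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ of $\Uq$, and let $T_w:=T_{i_1}\cdots T_{i_\ell}$. Put
\[
\Uq^-(w):=\Uq^-\cap T_w(\Uq^{\geq0}),\qquad\Aq[N_-(w)]:=\ast\,\Uq^-(w),\qquad Z_i:=\Uq^-\cap T_i^{-1}(\Uq^-).
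\]
We quote three standard facts. The last one restates the Poincar\'e-Birkhoff-Witt theorem.
\begin{enumerate}
\item[(T1)] On an integrable module, $T_i$ acts by bijections $M_\mu\to M_{s_i\mu}$ with $T_i(x.m)=T_i(x).T_i(m)$ \cite[Chapters 5 and 37]{Lus}.
\item[(T2)] We have $\Uq^-=\sum_{n\geq0}f_i^nT_i(Z_i)$, and $(f_i^nT_i(z),f_i^{n'}T_i(z'))_L=(f_i^n,f_i^{n'})_L(z,z')_L$ for $z,z'\in Z_i$ \cite[Sections 38.1 and 38.2]{Lus}.
\item[(T3)] If $w=s_iv$ and $\ell(w)>\ell(v)$, then $\Uq^-(v)\subset Z_i$ and $\Uq^-(w)=\sum_{n\geq0}f_i^nT_i(\Uq^-(v))$ \cite[Section 40.2]{Lus}, \cite[Proposition 2.3]{BCP}.
\end{enumerate}

The next proposition is the linear content of \cite[Theorem 3.48]{KO}; see also \cite{Yak}. The second half of its proof follows \cite{KO}.

\begin{prop}\label{p:span}
The algebra $\Aq[N_-(w)]$ is spanned by the elements $D_{u_{w\lambda},u}$ with $\lambda\in P_+$ and $u\in V(\lambda)$.
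\end{prop}

\begin{proof}
Write $u_{-w\lambda}$ for the vector $u_{w\lambda}$ regarded in $V(\lambda)^\vee$. Let $J_w$ be the graded space of all $y\in\Uq^-$ which kill $u_{-w\lambda}$ for every $\lambda\in P_+$. By \eqref{eq:star}, $J_w$ is the orthogonal complement of the span of the elements $\ast D_{u_{w\lambda},u}$. So we must show that $J_w=\Uq^-(w)^\perp$. By counting dimensions in each weight space, it suffices to prove that $\Uq^-(w)^\perp\subset J_w$ and $J_w\cap\Uq^-(w)=0$.

We prove the inclusion by induction on $\ell(w)$; it is clear for $w=e$. Let $w=s_iv$ as in (T3), and let $y=\sum_nf_i^nT_i(z_n)\in\Uq^-(w)^\perp$ with $z_n\in Z_i$. By (T2) and (T3), each $z_n$ lies in $\Uq^-(v)^\perp\subset J_v$. Since $T_i(u_{-v\lambda})$ is a non-zero multiple of $u_{-w\lambda}$, (T1) shows that $T_i(z_n)$ kills $u_{-w\lambda}$. Hence $y\in J_w$.

Next suppose that $T_w(z)\in J_w$ with $z\in\Uq^{\geq0}$. By (T1), $z^\vee.u_\lambda=0$ in $V(\lambda)$ for all $\lambda\in P_+$. Write $z^\vee=\sum_hx_hq^h$ with $x_h\in\Uq^-$. Then $\sum_hq^{\langle h,\lambda\rangle}x_h=0$ for $\lambda\gg0$. Linear independence of characters gives $x_h=0$ for all $h$, so $z=0$.
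\end{proof}

\subsection{De Concini-Procesi isomorphisms and quantum twist isomorphisms}

\begin{thm}[{cf.\ \cite[Theorems 4.13, 5.19 and 5.22]{KO}}]\label{t:DP}
The elements $q^nD_{w\lambda,\lambda}$ form an Ore set $\mathcal{D}_w$ in $\Aq[N_-(w)]$, and $x\mapsto[x]$ induces an isomorphism
\[
\iota_w\colon\Aq[N_-(w)][\mathcal{D}_w^{-1}]\xrightarrow{\ \sim\ }\Aq[N_-^w].
\]
The isomorphism $\gamma_{w,q}:=\iota_w^{-1}\circ\eta_{w,q}$ sends $[D_{u,u_\lambda}]$ to $q^{-(\lambda,\wt u-\lambda)}D_{w\lambda,\lambda}^{-1}D_{u_{w\lambda},u}$. Both $\iota_w^{-1}$ and $\gamma_{w,q}$ map $\tBw$ onto
\[
\widetilde{\mathbf{B}}(w):=\{q^{(\lambda,\wt b+\lambda-w\lambda)}D_{w\lambda,\lambda}^{-1}b\mid\lambda\in P_+,\ b\in\Bup\cap\Aq[N_-(w)]\}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{p:span} and (B2), the set $\Bup\cap\Aq[N_-(w)]$ is a basis of $\Aq[N_-(w)]$, and its elements have the form $D_{u_{w\lambda},u}$. Suppose that $[D_{u_{w\lambda},u}]=0$. By Lemma \ref{l:key}, $u$ is orthogonal to $X:=F_{i_1}\cdots F_{i_\ell}(\Bbbk u_\lambda)$, and $E_jX=X$ for all $j\in I$. Since $u_{w\lambda}\in X$, we get $(u_{w\lambda},x.u)=(\varphi(x).u_{w\lambda},u)=0$ for all $x\in\Uq^-$. Thus $D_{u_{w\lambda},u}=0$. By (B4), it follows that $x\mapsto[x]$ is injective on $\Aq[N_-(w)]$.

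Lemma \ref{l:tau} now shows that $\mathcal{D}_w$ is an Ore set, and $\iota_w$ is injective. By the formulae in Theorem \ref{t:main} (1), the image of $\iota_w$ contains that of $\eta_{w,q}$. So $\iota_w$ is surjective, and $\gamma_{w,q}$ is as stated. Finally, $\iota_w$ maps the spanning set $\widetilde{\mathbf{B}}(w)$ into the basis $\tBw$, hence onto it. The last claim for $\gamma_{w,q}$ then follows from Theorem \ref{t:main} (2).
\end{proof}

\section{Finite type cases: 6-periodicity}\label{s:fin}

Suppose that $W$ is finite and that $w=w_0$ is its longest element. Define an involution $\theta$ of $I$ by $w_0\alpha_i=-\alpha_{\theta(i)}$, and put $g_i:=[(1-q_i^2)f_i]\in\Bw$. As in \cite{KO}, we compute $\eta^3$ on these generators of $\A$. One relation in a tensor square replaces the crystal computation made there.

\begin{thm}[{cf.\ \cite[Theorem 8.1]{KO}}]\label{t:period}
For $x\in\Aq[N_-^{w_0}]$ of weight $\beta$, we have
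\[
\eta^6(x)=\tau_{-\beta-w_0\beta}(x)=q^{(\beta+w_0\beta,\beta)}D_{-\beta-w_0\beta}\,x.
\]
\end{thm}

\begin{proof}
Let $u,u',p',p\in V(\varpi_i)$ be the extremal vectors of weights $\varpi_i$, $s_i\varpi_i$, $w_0s_i\varpi_i$, $w_0\varpi_i$. The vector $m:=u'\otimes u-q_i^{-1}u\otimes u'$ is a highest weight vector of weight $\nu:=2\varpi_i-\alpha_i$, so it is $\bm i$-highest. For weight reasons, $m^{w_0}=c\,p\otimes p'+c'\,p'\otimes p$ with $c,c'\in\Bbbk$. Take $\xi=(p,\cdot\,)\otimes(u,\cdot\,)$. Since $D_{u,u'}=D_{p',p}=0$, Lemma \ref{l:tensor} gives the second of the following relations. The other two are cases of \eqref{eq:high}:
\[
g_i=[D_{u',u}]\sim_{\varpi_i}[D_{p,u'}],\qquad[D_{p,u'}]\sim_\nu c\,[D_{p',u}],\qquad[D_{p',u}]\sim_{\varpi_i}[D_{p,p'}]=g_{\theta(i)}.
\]
Hence $\eta^3(g_i)=c\,\tau_{-\alpha_i}(g_{\theta(i)})$, and $c=1$ because $\eta$ permutes $\tBw$. It follows that $\eta^6(g_i)=\tau_{\alpha_i-\alpha_{\theta(i)}}(g_i)$, which is the assertion for $x=g_i$.

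The operator $\kappa:=-1-w_0$ on $P$ is self-adjoint and satisfies $w_0\kappa=\kappa$. So \eqref{eq:taumult} shows that $x\mapsto\tau_{\kappa(\wt x)}(x)$ is an algebra endomorphism of $\tA$. It agrees with $\eta^6$ on the generators $g_i$ of $\A$, and hence on $\tA$.
\end{proof}

\end{document}
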